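\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{A-\arabic{assump}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\Sc}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\Par}{\mathsf P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\cvgP}{\xrightarrow[n\to\infty]{\mathcal P}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}

\title[Optimal mutual information of Gram random matrices]{A uniform CLT for Gram random matrices and the Parisi formula for optimal antenna selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

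\begin{document}

\begin{abstract}
This article is about the random variable
$$
\I^\star=\max_{s\in\Sc}\ \log\det\left(I_N+\Sigma_s\Sigma_s^*\right),\qquad \Sigma_s=A_s+n^{-1/2}L_sXR_s ,
$$
when $N$ and $n$ are large and comparable. Here $X$ is a standard complex Gaussian matrix, and $(A_s,L_s,R_s)_{s\in\Sc}$ is a family of deterministic matrices. The variable $\I^\star$ is the mutual information of a multiple antenna channel whose configuration $s$ is chosen after the fading is observed.

We prove that the Gaussian approximation of the mutual information holds jointly for $e^{o(n^2)}$ configurations, with enough accuracy to determine their maximum. The limiting covariance is explicit, and the range $e^{o(n^2)}$ cannot be enlarged.

We then find the gain of the optimal selection of $n$ antennas out of $m$ in Rayleigh fading. When $m$ is proportional to $n$, the gain is of order $\sqrt n$, and its constant is the ground state energy of a mixed $p$-spin glass, given by the Parisi formula. It has a closed form when $m\gg n$ is subexponential. For exponentially large $m$ it is a Legendre transform, which we obtain by a separate argument. The optimal gain of a reconfigurable reflecting surface is also identified as a spin glass ground state energy.
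\end{abstract}

\maketitle

\noindent\textbf{Key words and phrases:} Random matrix, Central Limit Theorem, mutual information, antenna selection, spin glass, Parisi formula.\\
\textbf{AMS 2020 subject classification:} Primary 60B20, Secondary 60G15, 82D30, 94A40.

\section{Introduction}

\subsection*{The model, the statistics, and the literature}
Let $X$ be a matrix with independent standard complex Gaussian entries, and let $\Sc$ be a finite set. To each $s\in\Sc$ attach the $N\times n$ matrix
\begin{equation}\label{eq:model}
\Sigma_s=A_s+\frac1{\sqrt n}\,L_sXR_s ,
\end{equation}
where $A_s$, $L_s$ and $R_s$ are deterministic. The same $X$ is used for every $s$. The statistics of interest are
$$
\I_s=\log\det\left(I_N+\Sigma_s\Sigma_s^*\right)\qquad\text{and}\qquad \I^\star=\max_{s\in\Sc}\I_s .
$$
For fixed $s$, $\Sigma_s$ models a Rician Multiple-Input Multiple-Output (MIMO) channel with separable correlations, and $\I_s$ is its mutual information \cite{Tel}. The index $s$ stands for a decision made once the fading has been measured: which antennas to connect, which users to serve, or how to set the phases of a reflecting surface. The best available rate is $\I^\star$.

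A single $\I_s$ is well understood. Its deterministic equivalent was found in \cite{HLN,Dum}, and its variance was computed by Taricco \cite{Tar} with the replica method. Hachem, Kharouf, Najim and Silverstein \cite{HKNS}, whose work is our starting point, proved the Central Limit Theorem (CLT) without assuming Gaussian entries. More general linear statistics and the bias were later treated in \cite{BNY,ZS}. Joint CLTs for a bounded number of overlapping submatrices are due to Borodin \cite{Bor} and to Dumitriu and Paquette \cite{DP}.

These results do not determine $\I^\star$, because in applications $\Sc$ is exponentially large and the $\I_s$ are strongly dependent. Antenna selection is the classical example. It contains the NP-hard problem of maximizing a principal minor \cite{KLQ}. Its analysis has relied on bounds and suboptimal rules \cite{GGP,MWCW}, or on regimes where some of the dimensions stay fixed \cite{HMT,SH,ARM}. Hochwald, Marzetta and Tarokh \cite{HMT} already used the Gaussian approximation to estimate the gain of scheduling among independent users. For reflecting surfaces, one has local optimization algorithms \cite{ZZ}, and a CLT for phases that do not depend on the fading \cite{ZYS}. To our knowledge, the optimal gain was not known in either problem when all the dimensions are large.

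This article makes two contributions. On the random matrix side, it shows that $(\I_s)$ may be replaced by an explicit Gaussian field whenever $\log|\Sc|=o(n^2)$. On the communications side, it determines the optimal selection gain for pools ranging from a multiple of $n$ to an exponential in $n$, and the optimal gain of a surface with up to $o(n^2)$ elements. The Gaussian fields that appear are mean field spin glasses. The Parisi formula thus enters as a second-order term, as it does for extremal cuts of sparse random graphs \cite{DMS}.

\subsection*{Presentation of the results}

\noindent{\em The joint fluctuations.} Let $V_s$ be the deterministic equivalent of $\I_s$. We introduce a centered Gaussian field $(g_s)$ with covariance
$$
\Theta(s,s')=-\log\left(|1-F(s,s')|^2-\gamma(s,s')\tilde\gamma(s,s')\right),
$$
where $F$, $\gamma$ and $\tilde\gamma$ are the normalized traces defined in \eqref{eq:traces}. For $s=s'$ this is the variance of \cite{Tar,HKNS}. With $\Lambda=\log|\Sc|$, we prove that
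$$
\E\,\I^\star=\E\max_s\,(V_s+g_s)+\Oo\left(\frac{(1+\Lambda)^{3/4}}{\sqrt n}\right).
$$
The error is negligible compared with $\sqrt\Lambda$, the natural size of the gain, as soon as $\Lambda=o(n^2)$.

\noindent{\em Antenna selection.} Choose $n$ columns out of $m$ in a Rayleigh channel with $N$ receive antennas. Without selection, the mutual information is $V_n+\Oo(1)$ and its asymptotic variance is $-\log(1-\chi)$, for an explicit $\chi\in(0,1)$. If $n/m\to p\in(0,1)$, then
$$
\frac{\I^\star-V_n}{\sqrt m}\cvgP\inf_{h\in\R}\big\{\Par(\xi,h)-(2p-1)h\big\},\qquad
\xi(x)=-\log\Big(1-\frac{\chi\,x}{\chi+4p(1-\chi)}\Big).
$$
Here $\Par(\xi,h)$ is the Parisi ground state energy of the Ising spin glass with covariance $\xi$ and external field $h$. If $m/n\to\infty$ and $\log m=o(n)$, then
$$
\I^\star-V_n\sim\sqrt{-2\log(1-\chi)\;n\log(m/n)} .
$$
If $\log m$ is of order $n$, the Gaussian approximation breaks down. We show that $\I^\star$ is then given, up to $o(n)$, by the Chernoff bound for $\binom mn$ independent channels.

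\noindent{\em Reflecting surfaces.} Optimizing a surface with $m$ elements increases the mutual information by a constant times $\sqrt m$, when $m$ is at least of order $n$ and $m=o(n^2)$. For binary phases the constant is again given by the Parisi formula.

\noindent{\em Scope.} The fading is Gaussian throughout, so our results do not contain the non-Gaussian part of \cite{HKNS}. We do not treat surfaces with $m$ of order $n^2$. Selection at both ends from pools of proportional size is reduced to a two-species spin glass, which we do not evaluate.

\subsection*{Outline of the article}
Section \ref{sec:results} contains the assumptions and the three main statements, Theorems \ref{th:clt}, \ref{th:sel} and \ref{th:ris}. Section \ref{sec:tools} collects identities and estimates. Theorem \ref{th:clt} is proved in Section \ref{sec:clt}. The proof of Theorem \ref{th:sel} occupies Sections \ref{sec:sel1} and \ref{sec:sel2}, and that of Theorem \ref{th:ris} is in Section \ref{sec:ris}. Three lemmas are proved in the appendix.

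\section{The uniform CLT and the optimal mutual information}\label{sec:results}

\subsection{Notations, assumptions and first-order results}
We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\cvgP$ for convergence in probability. Set $D_s=L_sL_s^*$, $\tilde D_s=R_s^*R_s$ and $\Lambda=\log|\Sc|$. Fix a constant $C_0$.

\begin{assump}\label{a1}
The entries of $X$ are independent, circular complex Gaussian, with unit variance. The dimensions of $X$ are arbitrary.
\end{assump}

\begin{assump}\label{a2}
We have $C_0^{-1}\le N/n\le C_0$. For every $s$, the norms $\|A_s\|$, $\|L_s\|$, $\|R_s\|$ are at most $C_0$, and $\tr D_s$, $\tr\tilde D_s$ are at least $n/C_0$.
\end{assump}

The letter $K$ and the symbol $\Oo$ refer to constants that depend only on $C_0$, or on the fixed parameters of the statement being proved. In particular they do not depend on $s$, on $\Sc$, or on the dimensions of $X$.

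We drop the index $s$ for a moment, and put $Q=(I+\Sigma\Sigma^*)^{-1}$ and $\tilde Q=(I+\Sigma^*\Sigma)^{-1}$. For $\delta,\tilde\delta>0$, define $T$, $\tilde T$ and $Z$ by
\begin{equation}\label{eq:T}
\mathbf T=\begin{bmatrix}T&Z\\ Z^*&-\tilde T\end{bmatrix}
=\begin{bmatrix}I+\tilde\delta D&A\\ A^*&-(I+\delta\tilde D)\end{bmatrix}^{-1}.
\end{equation}
Thus $T=(I+\tilde\delta D+A(I+\delta\tilde D)^{-1}A^*)^{-1}$ and $Z=TA(I+\delta\tilde D)^{-1}$.

\begin{theo}[First-order results, \cite{HLN,Dum,HKNS}]\label{th:first}
Under \ref{a1} and \ref{a2}, the system $\delta=n^{-1}\tr DT$, $\tilde\delta=n^{-1}\tr\tilde D\tilde T$ has a unique positive solution. Let
$$
V=-\log\det T+\log\det(I+\delta\tilde D)-n\delta\tilde\delta .
$$
Then
$$
|\E\I-V|+\big|n^{-1}\E\tr DQ-\delta\big|+\big|n^{-1}\E\tr\tilde D\tilde Q-\tilde\delta\big|\le K/n .
$$
\end{theo}

The estimates are Proposition 2.3(i) and Theorem 3.3(2) of \cite{HKNS}. There $D$ and $\tilde D$ are diagonal, which is no restriction for Gaussian $X$. They hold along every sequence of models satisfying \ref{a2}, hence uniformly in $s$. From now on, $(\delta,\tilde\delta)$ is the solution of the system.

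\subsection{The uniform Central Limit Theorem}
For $s,s'\in\Sc$, mark with a prime the matrices attached to $s'$, and set
\begin{equation}\label{eq:traces}
\begin{gathered}
\gamma(s,s')=\frac1n\tr\big(L^*TL\,L'^*T'L'\big),\qquad
\tilde\gamma(s,s')=\frac1n\tr\big(R\tilde TR^*\,R'\tilde T'R'^*\big),\\
F(s,s')=\frac1n\tr\big(L^*ZR^*\,(L'^*Z'R'^*)^*\big).
\end{gathered}
\end{equation}

\begin{theo}[The uniform CLT]\label{th:clt}
Assume \ref{a1} and \ref{a2}, and let $n$ be larger than a constant depending on $C_0$. Then $|1-F|^2-\gamma\tilde\gamma\ge1/K$ on $\Sc\times\Sc$, and
$$
\Theta=-\log\left(|1-F|^2-\gamma\tilde\gamma\right)
$$
is a positive semidefinite kernel. Let $g=(g_s)$ be a centered Gaussian vector with covariance $\Theta$.
\begin{enumerate}
\item[(i)] For every $C^2$ function $\varphi:\R^\Sc\to\R$ with bounded first and second derivatives,
$$
\big|\E\varphi\big((\I_s-\E\I_s)_s\big)-\E\varphi(g)\big|\le\frac{K\sqrt{1+\Lambda}}{n}\ \sup_x\sum_{s,s'}|\partial_s\partial_{s'}\varphi(x)| .
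$$
\item[(ii)] For all real weights $(w_s)$,
$$
\Big|\E\max_s(w_s+\I_s)-\E\max_s(w_s+V_s+g_s)\Big|\le\frac{K(1+\Lambda)^{3/4}}{\sqrt n}.
$$
Moreover, $\max_s(w_s+\I_s)$ deviates from its mean by more than $u$ with probability at most $2e^{-u^2/K}$.
\end{enumerate}
\end{theo}

\subsection{Antenna selection and reflecting surfaces}
We first recall the Parisi formula. Let $\xi(x)=\sum_{k\ge1}c_k^2x^k$ with $\xi(1)<\infty$. Let $H_m$ be the centered Gaussian field on $\{\pm1\}^m$ with covariance $m\,\xi(\langle\sigma,\sigma'\rangle/m)$, and set
\begin{equation}\label{eq:GS}
\Par(\xi,h)=\lim_{m\to\infty}\frac1m\,\E\max_\sigma\Big(H_m(\sigma)+h\sum_i\sigma_i\Big).
\end{equation}

\begin{theo}[Parisi formula at zero temperature, \cite{Tal,Pan,AC}]\label{th:parisi}
If $\xi$ is a polynomial, the limit \eqref{eq:GS} exists and
$$
\Par(\xi,h)=\inf_\zeta\Big\{\E\,\Psi_\zeta\big(0,h+c_1z\big)-\frac12\int_0^1t\,\xi''(t)\zeta(t)\,dt\Big\}.
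$$
Here $z$ is a standard real Gaussian variable, and $\zeta$ ranges over the nonnegative, nondecreasing, integrable functions on $[0,1)$. The function $\Psi_\zeta$ solves
$$
\partial_t\Psi+\tfrac12\xi''(t)\big(\partial_x^2\Psi+\zeta(t)(\partial_x\Psi)^2\big)=0,\qquad \Psi(1,x)=|x| .
$$
\end{theo}

The term $c_1^2x$ acts as an i.i.d.\ external field; see \cite{Sel} for the statement in this form. Deleting the terms of degree larger than $k$ changes the normalized expectation in \eqref{eq:GS} by at most $(2\log2\sum_{l>k}c_l^2)^{1/2}$. So the limit exists for every $\xi$ as above, and it is the limit of the Parisi formulas of the Taylor polynomials of $\xi$.

Fix a signal-to-noise ratio $\rho>0$, and assume that $N/n\to\alpha\in(0,\infty)$. Let $X$ be $M\times m$. For a set $S$ of $N$ rows and a set $\tilde S$ of $n$ columns, let
$$
\I_{S,\tilde S}=\log\det\Big(I_N+\frac\rho nX_{S,\tilde S}X_{S,\tilde S}^*\Big),\qquad
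\I^\star=\max_{S,\tilde S}\I_{S,\tilde S},\qquad \Lambda=\log\binom MN\binom mn .
$$
When $M=N$, $\I^\star$ is also the best sum rate of an uplink in which $n$ of $m$ users transmit at equal power. Let $\tau,\tilde\tau\in(0,1)$ solve
$$
\tau=\frac1{1+\rho\tilde\tau},\qquad\tilde\tau=\frac1{1+\alpha\rho\tau},\qquad\text{and put}\qquad\chi=(1-\tau)(1-\tilde\tau).
$$
Define $\tau_n,\tilde\tau_n,\chi_n$ in the same way with $N/n$ in place of $\alpha$, and let
$$
V_n=-N\log\tau_n-n\log\tilde\tau_n-N(1-\tau_n).
$$

\begin{theo}[Optimal antenna selection]\label{th:sel}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $M=N$ and $n/m\to p\in(0,1)$. Let $\nu=\chi/(\chi+4p(1-\chi))$ and $\xi(x)=-\log(1-\nu x)$. Then
$$
\frac{\I^\star-V_n}{\sqrt m}\cvgP\inf_{h\in\R}\big\{\Par(\xi,h)-(2p-1)h\big\}.
$$
\item[(ii)] Suppose that $m/n\to\infty$, that $M=N$ or $M/N\to\infty$, and that $\Lambda=o(n^2)$. Then
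$$
\frac{\I^\star-V_n}{\sqrt\Lambda}\cvgP\sqrt{-2\log(1-\chi)} .
$$
\item[(iii)] Suppose that $M=N$ and $n^{-1}\log m\to c\in(0,\infty)$. Let $\I$ be the mutual information of one fixed selection. Then
$$
\frac1n\Big(\I^\star-\inf_{\beta>0}\frac{\Lambda+\log\E e^{\beta\I}}{\beta}\Big)\cvgP0 .
$$
\end{enumerate}
\end{theo}

\begin{rem}
The function $\Par(\xi,\cdot)$ is even and convex. So when half of the antennas are kept, the limit in (i) is $\Par(\xi,0)$ with $\nu=\chi/(2-\chi)$. In (iii), $\E e^{\beta\I}$ is an explicit Hankel determinant. Its asymptotics are studied in \cite{KMMC,CM}.
\end{rem}

\begin{rem}[The range $\Lambda=o(n^2)$ is optimal]
Take $M=N$ and $m=\lfloor e^{cn}\rfloor$. The argument of Section \ref{sec:large} shows that the Gaussian field has expected maximum $(1+o(1))\,n\sqrt{-2c\log(1-\chi)}$. On the other hand, with high probability every column of $X$ has squared norm at most $K(1+c)n$. Hadamard's inequality then gives $\I^\star\le n\log(1+K(1+c))$, with $K$ independent of $c$. For large $c$ the two maxima differ at leading order.
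\end{rem}

We turn to a link through a reflecting surface with $m$ elements. Let $X$ and $W$ be independent standard complex Gaussian matrices of sizes $N\times m$ and $m\times n$. Fix $q\ge2$, and let $\mathbb U_q$ be the set of $q$-th roots of unity. For $\theta\in\mathbb U_q^m$, set
$$
\Sigma_\theta=\sqrt{\frac\rho{nm}}\;X\diag(\theta)W,\qquad\I_\theta=\log\det(I_N+\Sigma_\theta\Sigma_\theta^*).
$$
Assume that $N/n\to\alpha$ and $n/m\to\varkappa\in[0,\infty)$. Let $\pi_\varkappa$ be the Marchenko--Pastur limit of the spectral measure of $W^*W/m$, with $\pi_0$ the unit mass at $1$. Define $\omega\in(0,1)$, $u_1$, $u_2$ and $\nu$ by
$$
u_k=\int\Big(\frac{\rho\lambda}{1+\alpha\rho\omega\lambda}\Big)^k\pi_\varkappa(d\lambda),\qquad
\omega(1+u_1)=1,\qquad
\nu=\frac{\alpha\omega^2(u_2-\varkappa u_1^2)}{1-\alpha\omega^2\varkappa u_1^2}.
$$
The solution $\omega$ is unique, since $\omega(1+u_1)$ is increasing in $\omega$.

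\begin{theo}[Optimal reflecting surface]\label{th:ris}
We have $0<\nu<1$. Let $\xi(r)=-\log(1-\nu|r|^2)$, and let $H_m$ be the centered real Gaussian field on $\mathbb U_q^m$ with covariance $m\,\xi(\langle\theta,\theta'\rangle/m)$. The limit $\mathsf E_q=\lim_m m^{-1}\E\max H_m$ exists and is positive. If $m=o(n^2)$, then
$$
\frac{\max_\theta\I_\theta-\I_{(1,\dots,1)}}{\sqrt m}\cvgP\mathsf E_q .
$$
For binary phases, $\mathsf E_2=\Par(\xi,0)$.
\end{theo}

\section{Notations and classical results}\label{sec:tools}

\subsection{Further notations}
For each $s$, introduce the Hermitian matrices
$$
G=\begin{bmatrix}I&\Sigma\\ \Sigma^*&-I\end{bmatrix}^{-1}
=\begin{bmatrix}Q&Q\Sigma\\ \Sigma^*Q&-\tilde Q\end{bmatrix},\qquad
\G=\mathbf L^*G\,\mathbf L,\qquad\text{where }\mathbf L=\diag(L,R^*).
$$
We have $\|G\|\le1$ and $\|\mathbf T\|\le1$. The matrix $\G$ has rank at most $N+n$, so
\begin{equation}\label{eq:norms}
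\|\G\|\le K,\qquad\|\G\|_F\le K\sqrt n .
\end{equation}
Let $P_1$ and $P_2$ be the projections onto the two blocks of $\G$. For a matrix $Y$ of the same size as $X$, let $\mathbf Y=\left[\begin{smallmatrix}0&Y\\ Y^*&0\end{smallmatrix}\right]$, and let $\partial_Y$ be the derivative with respect to $X$ in the direction $Y$. Finally, $J=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$.

\subsection{Important identities}
Since $\I=\log|\det G^{-1}|$,
\begin{equation}\label{eq:deriv}
\partial_Y\I=n^{-1/2}\tr\G\mathbf Y,\qquad\partial_Y\G=-n^{-1/2}\,\G\mathbf Y\G .
\end{equation}
By \eqref{eq:norms}, $\I$ is $K$-Lipschitz and $\G$ is $Kn^{-1/2}$-Lipschitz in $X$, for the Frobenius norm.

Let $X'$ and $Y$ be independent copies of $X$, and let $X^t=tX+\sqrt{1-t^2}X'$ for $t\in[0,1]$. For a deterministic matrix $B$,
\begin{equation}\label{eq:wick}
\E\,\mathbf YB\mathbf Y=\tr(P_2B)\,P_1+\tr(P_1B)\,P_2 .
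\end{equation}
For Lipschitz $C^1$ functions $f_1,f_2$, Gaussian integration by parts gives
\begin{equation}\label{eq:price}
\frac d{dt}\,\E f_1(X)f_2(X^t)=\E\big[\partial_Yf_1(X)\,\partial_Yf_2(X^t)\big].
\end{equation}
Integrating in $t$ gives, for real-valued $f_1$ and $f_2$,
\begin{equation}\label{eq:cov}
\cov\big(f_1(X),f_2(X)\big)=\int_0^1\E\big[\partial_Yf_1(X)\,\partial_Yf_2(X^t)\big]\,dt .
\end{equation}

\subsection{Important estimates}
A real random variable $\eta$ is sub-Gaussian with parameter $\ell$ if $\E e^{\lambda(\eta-\E\eta)}\le e^{\lambda^2\ell^2/2}$ for all real $\lambda$. If $\eta_1,\dots,\eta_k$ have this property, then $\E\max_i(\eta_i-\E\eta_i)\le\ell\sqrt{2\log k}$. We use four classical facts.
\begin{itemize}
\item An $\ell$-Lipschitz function of $X$ is sub-Gaussian with parameter $K\ell$ \cite{BLM}.
\item Consider independent Haar unitary matrices of dimensions at least $d$. An $\ell$-Lipschitz function of them, for the Frobenius norm, is sub-Gaussian with parameter $K\ell/\sqrt d$ \cite{MM}.
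\item (Slepian's inequality \cite{BLM}.) Of two centered Gaussian vectors with the same variances, the one with smaller covariances has the larger expected maximum.
\item (The Brascamp--Lieb inequality \cite{BL}.) Under a density $e^{-U}$ on a convex open set with $\nabla^2U\ge cI$, we have $\var f\le c^{-1}\E\|\nabla f\|^2$.
\end{itemize}

The next lemma extends Theorem \ref{th:first} to all four blocks of $G$.

\begin{lemma}\label{lm:mean}
Under \ref{a1} and \ref{a2}, $\|\E G-\mathbf T\|\le K/n$.
\end{lemma}

\subsection{Other important results}
Let $\eta=(\eta_s)$ be a centered random vector. A random matrix $\Gamma$ is a \emph{Stein kernel} for $\eta$ if
$$
\E[\eta_s\psi(\eta)]=\sum_{s'}\E[\Gamma_{ss'}\,\partial_{s'}\psi(\eta)]
$$
for all $s$ and all Lipschitz $C^1$ functions $\psi$. The covariance matrix of a Gaussian vector is a Stein kernel for it. The following comparison comes from Chatterjee \cite{Cha05} and from Nourdin, Peccati and Viens \cite{NPV}.

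\begin{lemma}\label{lm:compare}
Let $\Gamma$ be a Stein kernel for $\eta$, and let $g$ be centered Gaussian with covariance $\Theta$. For $c\in\R$, put $\varepsilon_c=\E\max_{s,s'}|\Gamma_{ss'}-\Theta(s,s')-c|$. Then, for $\varphi$ and $w$ as in Theorem \ref{th:clt} and for every $c$,
\begin{gather*}
|\E\varphi(\eta)-\E\varphi(g)|\le\frac{\varepsilon_0}2\,\sup_x\sum_{s,s'}|\partial_s\partial_{s'}\varphi(x)|,\\
\big|\E\max_s(w_s+\eta_s)-\E\max_s(w_s+g_s)\big|\le2\sqrt{\varepsilon_c\log|\Sc|}.
\end{gather*}
\end{lemma}

We also need the ground state energy at fixed magnetization. The proof uses the superadditivity argument of Guerra and Toninelli \cite{GT}. Constrained formulas of this type appear in \cite{JS}.

\begin{lemma}\label{lm:slice}
Let $\xi$ and $H_m$ be as in \eqref{eq:GS}, with $\xi$ convex on $[-1,1]$. For $|j|\le m$ with $j\equiv m\pmod 2$, let $a(m,j)$ be the expected maximum of $H_m$ over $\{\sum_i\sigma_i=j\}$. If $j_m/m\to\mu\in(-1,1)$, then
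$$
\frac{a(m,j_m)}m\longrightarrow\inf_{h\in\R}\{\Par(\xi,h)-\mu h\}.
$$
\end{lemma}

\section{Proof of Theorem \ref{th:CLTlabel}}\label{sec:clt}

We construct a Stein kernel for $(\I_s-\E\I_s)$ whose entries fluctuate on the scale $1/n$. This is small enough to control $e^{o(n^2)}$ of them at once. We then compute their means from a $2\times2$ Riccati equation.

\subsection{Step 1: A Stein kernel}
Fix $s,s'$, and write $\G=\G_s(X)$ and $\G'=\G_{s'}(X^t)$. Define the $2\times2$ matrix $C=C^{s,s'}(t)$ by
$$
C_{ab}=\frac1n\tr\big(P_a\G P_b\G'\big),\qquad a,b\in\{1,2\}.
$$
By \eqref{eq:norms} and \eqref{eq:deriv}, the entries of $C$ are bounded, and they are $K/n$-Lipschitz functions of $(X,X')$. Averaging over $Y$ only, \eqref{eq:deriv} gives
$$
\E_Y\big[\partial_Y\I_s(X)\,\partial_Y\I_{s'}(X^t)\big]=C_{12}+C_{21}=\tr JC .
$$
Apply \eqref{eq:cov} with $f_1=\psi((\I_r-\E\I_r)_{r\in\Sc})$ and $f_2=\I_{s'}$. This shows that
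$$
\Gamma_{s's}=\int_0^1\E\big[\tr JC^{s,s'}(t)\,\big|\,X\big]\,dt
$$
is a Stein kernel; this is the construction of \cite{Cha09}. Each entry of $\Gamma$ is a $K/n$-Lipschitz function of $X$. Therefore
\begin{equation}\label{eq:kernel}
\E\max_{s,s'}|\Gamma_{ss'}-\E\Gamma_{ss'}|\le\frac{K\sqrt{1+\Lambda}}n .
\end{equation}

\subsection{Step 2: A Riccati equation}
Let $c(t)=\E C(t)$. By \eqref{eq:price} and \eqref{eq:deriv},
$$
c_{ab}'(t)=\frac1{n^2}\,\E\tr\big(P_a\G\,\mathbf Y\,\G P_b\G'\,\mathbf Y\,\G'\big).
$$
Apply \eqref{eq:wick} with $B=\G P_b\G'$. The right-hand side becomes $\E[C_{a1}C_{2b}+C_{a2}C_{1b}]$, so that $c'=\E[CJC]$. The entries of $C$ have variance $\Oo(n^{-2})$. Hence, uniformly in $t$,
\begin{equation}\label{eq:riccati}
c'=cJc+\Oo(n^{-2}).
\end{equation}
At $t=0$ the matrices $\G$ and $\G'$ are independent. Lemma \ref{lm:mean} and \eqref{eq:traces} then give
$$
c(0)=\mathbf C+\Oo(n^{-1}),\qquad\mathbf C=\begin{bmatrix}\gamma&F\\ \bar F&\tilde\gamma\end{bmatrix}.
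$$

\subsection{Step 3: Identification of the covariance}
Put $e(t)=(I-t\mathbf CJ)c(t)-\mathbf C$. Then $e(0)=\Oo(n^{-1})$, and \eqref{eq:riccati} gives $e'=eJc+\Oo(n^{-2})$. Since $c$ is bounded, Gr\"onwall's lemma yields $e=\Oo(n^{-1})$ on $[0,1]$. Next,
$$
(I-t\mathbf CJ)(I+t\,cJ)=I+t\,eJ .
$$
So, for large $n$, the matrix $I-t\mathbf CJ$ has a bounded inverse for all $t\in[0,1]$. Its determinant is
$$
\Delta(t)=|1-tF|^2-t^2\gamma\tilde\gamma .
$$
This function is real, continuous, bounded away from zero in modulus, and equal to $1$ at $t=0$. Hence $\Delta(t)\ge1/K$ on $[0,1]$. Moreover,
$$
\tr Jc(t)=\tr\big[(I-t\mathbf CJ)^{-1}\mathbf CJ\big]+\Oo(n^{-1})=-\frac d{dt}\log\Delta(t)+\Oo(n^{-1}).
$$
Integrating over $[0,1]$, we obtain
\begin{equation}\label{eq:meankernel}
\E\Gamma_{s's}=\Theta(s,s')+\Oo(n^{-1}).
\end{equation}

\subsection{Step 4: Positivity of the kernel, and end of the proof}
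By \eqref{eq:traces}, each of $\gamma$, $\tilde\gamma$, $F$ and $\bar F$ is a Gram kernel on $\Sc$. The quantity $\tr(\mathbf CJ)^k$ is a polynomial in these four kernels with nonnegative coefficients. It is therefore a positive semidefinite kernel.

For $s=s'$, the matrix $\mathbf CJ$ has spectral radius $F+\sqrt{\gamma\tilde\gamma}$, which is one of its eigenvalues. This is less than $1$, because $\Delta$ does not vanish on $[0,1]$. So the series $\sum_kk^{-1}\tr(\mathbf CJ)^k$ converges geometrically on the diagonal, and then everywhere by the Cauchy--Schwarz inequality. Its sum is $-\log\Delta(1)=\Theta$. Thus $\Theta$ is real, symmetric and positive semidefinite.

By \eqref{eq:kernel} and \eqref{eq:meankernel}, Lemma \ref{lm:compare} applies with $\varepsilon_0\le K\sqrt{1+\Lambda}/n$. Its first bound is (i). Its second bound, used with the weights $w_s+\E\I_s$, gives the estimate in (ii), since $|\E\I_s-V_s|\le K/n$. Finally, $\max_s(w_s+\I_s)$ is a $K$-Lipschitz function of $X$, which gives the deviation bound. \qed

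\section{Proof of Theorem \ref{th:sel} (part I)}\label{sec:sel1}

\subsection{The Gaussian field of antenna selection}
For $s=(S,\tilde S)$, take $A_s=0$. Let $L_s$ be the matrix that extracts the rows in $S$, and let $R_s$ be $\sqrt\rho$ times the matrix that extracts the columns in $\tilde S$. Then $D=I_N$ and $\tilde D=\rho I_n$. Hence $T=\tau_nI$, $\tilde T=\tilde\tau_nI$, $Z=0$, and $V_s=V_n$ for all $s$.

Introduce the overlaps $x=|S\cap S'|/N$ and $\tilde x=|\tilde S\cap\tilde S'|/n$. From \eqref{eq:traces},
$$
F=0,\qquad\gamma=\frac Nn\,\tau_n^2\,x,\qquad\tilde\gamma=\rho^2\tilde\tau_n^2\,\tilde x .
$$
Since $1-\tau_n=\rho\tau_n\tilde\tau_n$ and $1-\tilde\tau_n=(N/n)\rho\tau_n\tilde\tau_n$, we get
\begin{equation}\label{eq:selcov}
\Theta(s,s')=-\log(1-\chi_n\,x\tilde x).
\end{equation}
In cases (i) and (ii) we have $\Lambda\to\infty$ and $\Lambda=o(n^2)$. Theorem \ref{th:clt}(ii) then shows that
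$$
\frac{\I^\star-V_n-\E\max_sg_s}{\sqrt\Lambda}\cvgP0 .
$$
It remains to evaluate $\E\max_sg_s$.

\subsection{Pools of proportional size}
Here $x=1$ and $\Lambda\le m\log2$. Encode $\tilde S$ by $\sigma\in\{\pm1\}^m$, with $\sigma_j=1$ if and only if $j\in\tilde S$. Let $p_n=n/m$ and $r=\langle\sigma,\sigma'\rangle/m$. Then
$$
\frac1m\sum_j\sigma_j=2p_n-1,\qquad\tilde x=1-\frac{1-r}{4p_n}.
$$
Substituting in \eqref{eq:selcov}, we find
$$
\Theta(s,s')=-\log\frac{\chi_n+4p_n(1-\chi_n)}{4p_n}-\log\Big(1-\frac{\chi_n\,r}{\chi_n+4p_n(1-\chi_n)}\Big).
$$
The first term is a constant. The second converges to $\xi(r)$, uniformly on $[-1,1]$.

The function $\xi(r)=\sum_{k\ge1}\nu^kr^k/k$ has nonnegative coefficients and is convex on $[-1,1]$. Apply Lemma \ref{lm:compare} to $g$ and to the restriction of $H_m/\sqrt m$ to $\{\sum_j\sigma_j=2n-m\}$, choosing $c$ to absorb the constant. This gives
$$
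\E\max_sg_s=\frac{a(m,2n-m)}{\sqrt m}+o(\sqrt m).
$$
Lemma \ref{lm:slice} now proves (i).

\subsection{Large subexponential pools}\label{sec:large}
Let $v=-\log(1-\chi_n)$ be the common variance of the $g_s$. The maximal inequality gives $\E\max_sg_s\le\sqrt{2v\Lambda}$.

For the lower bound, write $\Lambda=\Lambda_1+\Lambda_2$ with $\Lambda_1=\log\binom MN$, and set $\lambda=\Lambda_1/\Lambda$. Let $z_i,\tilde z_j$ be independent standard real Gaussian variables, and define
$$
g'_s=\sqrt{\frac{v\lambda}N}\sum_{i\in S}z_i+\sqrt{\frac{v(1-\lambda)}n}\sum_{j\in\tilde S}\tilde z_j .
$$
This field has variance $v$. Since $y\mapsto-\log(1-\chi_ny)$ is convex and vanishes at $0$,
$$
\Theta(s,s')\le v\,x\tilde x\le v\big(\lambda x+(1-\lambda)\tilde x\big)=\E g'_sg'_{s'} .
$$
By Slepian's inequality, $\E\max g\ge\E\max g'$.

Split the columns into $n$ groups of size $\lfloor m/n\rfloor$, and pick the largest $\tilde z_j$ in each group. This shows that
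$$
\E\max_{\tilde S}\sum_{j\in\tilde S}\tilde z_j\ge(1-o(1))\,n\sqrt{2\log(m/n)}=(1-o(1))\sqrt{2n\Lambda_2}.
$$
The same holds for the rows if $M/N\to\infty$, while $\lambda=0$ if $M=N$. Therefore
$$
\E\max_sg'_s\ge(1-o(1))\sqrt{2v}\,\big(\sqrt{\lambda\Lambda_1}+\sqrt{(1-\lambda)\Lambda_2}\big)=(1-o(1))\sqrt{2v\Lambda}.
$$
This proves (ii).

\section{Proof of Theorem \ref{th:sel} (part II)}\label{sec:sel2}

We prove (iii). Let $\mathcal R_n$ be the infimum in the statement. Jensen's inequality gives $e^{\beta\E\I^\star}\le\binom mn\E e^{\beta\I}$, so $\E\I^\star\le\mathcal R_n$. Since $\I^\star$ is $K$-Lipschitz in $X$, it suffices to show that
\begin{equation}\label{eq:goal}
\E\I^\star\ge\mathcal R_n-o(n).
\end{equation}
We use a truncated second moment, as in the mutual covering lemma of information theory \cite{EK}. Following Frieze \cite{Fri}, we then use concentration to pass from a small probability to the mean.

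In this section $Y$ denotes an $N\times n$ matrix, and $\I(Y)=\log\det(I+\rho YY^*/n)$. Let $\mu_0$ be the standard complex Gaussian law of $Y$. Let $\mu_\beta$ be the probability measure with density proportional to $e^{\beta\I}$ with respect to $\mu_0$. We write $\E_\beta$ and $\var_\beta$ for moments under $\mu_\beta$.

\subsection{Step 1: Estimates for the tilted law}
Let $d=\min(N,n)$, and let $\lambda_1>\dots>\lambda_d$ be the nonzero eigenvalues of $YY^*$. Put $u_i=\log(1+\rho\lambda_i/n)$, so that $\I=\sum_iu_i$. By the Wishart density formula, the density of $u$ under $\mu_\beta$ is proportional to
$$
\prod_{i<j}(e^{u_i}-e^{u_j})^2\ \prod_i(e^{u_i}-1)^{|N-n|}\exp\Big((\beta+1)u_i-\frac n\rho e^{u_i}\Big)
$$
on the convex set $\{u_1>\dots>u_d>0\}$. The function $y\mapsto\log(e^y-1)$ is concave. So the logarithm of this density has Hessian at most $-(n/\rho)I$. The Brascamp--Lieb inequality gives, for every $\beta\ge0$,
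\begin{equation}\label{eq:BL}
\var_\beta\I\le K,\qquad\sum_i\var_\beta u_i\le K .
\end{equation}

We also need moments of the eigenvalues. Let $Q=(I+\rho YY^*/n)^{-1}$. Gaussian integration by parts gives
\begin{align*}
\E_\beta\tr YY^*&=Nn+\beta\,\E_\beta\tr(I-Q),\\
\E_\beta\tr(YY^*)^2&=(N+n)\,\E_\beta\tr YY^*+\beta\,\E_\beta\tr\big[YY^*(I-Q)\big].
\end{align*}
Fix $b\ge1$, and let $K_b$ denote constants that may also depend on $b$. Since $0\le I-Q\le I$,
\begin{equation}\label{eq:fourth}
\E_\beta\sum_i\lambda_i^2\le K_b\,n^3\qquad\text{for }\beta\le bn .
\end{equation}

\subsection{Step 2: Choice of the tilt}
Let $\bar m=\lfloor m/n\rfloor$. Then $\Lambda\le n\log\bar m+Kn$ and $\Lambda\le Kn^2$. The relative entropy of $\mu_\beta$ with respect to $\mu_0$ is
$$
k(\beta)=\beta\,\E_\beta\I-\log\E_0e^{\beta\I}.
$$
It satisfies $k(0)=0$ and $0\le k'(\beta)=\beta\var_\beta\I\le K\beta$.

From now on, let $\beta$ be the largest number in $[0,bn]$ such that $k(\beta)\le n\log\bar m$. Either $\beta=bn$, or $k(\beta)=n\log\bar m$. In the second case $\beta\ge n/K$, because $k(\beta)\le K\beta^2$. In both cases,
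\begin{equation}\label{eq:tilt}
\mathcal R_n\le\E_\beta\I+\frac{\Lambda-k(\beta)}\beta\le\E_\beta\I+K+\frac{Kn}b .
\end{equation}

\subsection{Step 3: The marginal likelihood ratios}
For $B\subset\{1,\dots,n\}$, let $Y_B$ consist of the columns of $Y$ indexed by $B$. Set
$$
\ell_B(Y)=\log\E_0\big[e^{\beta\I}\,\big|\,Y_B\big]-\log\E_0e^{\beta\I}.
$$
Thus $e^{\ell_B}$ is the density of the law of $Y_B$ under $\mu_\beta$ with respect to its law under $\mu_0$.

The relative entropy $k_j=\E_\beta\ell_B$ depends only on $j=|B|$. The increment $k_j-k_{j-1}$ is the expected relative entropy of one column, given $j-1$ others, with respect to the Gaussian law. By exchangeability and convexity of relative entropy, it is nondecreasing in $j$. Hence
\begin{equation}\label{eq:han}
\E_\beta\ell_B\le\frac{|B|}n\,k(\beta)\le|B|\log\bar m .
\end{equation}

We claim that
\begin{equation}\label{eq:ell}
\E_\beta\max_B|\ell_B-\E_\beta\ell_B|\le K_b\,n^{7/4}.
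\end{equation}
Each $\ell_B$ is $K_bn$-Lipschitz in $Y$, because $\I$ is $K$-Lipschitz. The law $\mu_\beta$ is invariant under unitary multiplication on both sides. So we may write $Y=U_1Y_0U_2$, where $Y_0$ is rectangular diagonal with entries $\sqrt{\lambda_i}$, and $U_1,U_2$ are Haar unitary matrices independent of each other and of $Y_0$.

Given $\lambda$, each $\ell_B$ is sub-Gaussian with parameter $K_b\sqrt{n\lambda_1}$. There are $2^n$ sets $B$. By \eqref{eq:fourth},
$$
\E_\beta\max_B\big|\ell_B-\E_\beta[\ell_B\mid\lambda]\big|\le K_b\,n\,\E_\beta\sqrt{\lambda_1}\le K_b\,n^{7/4}.
$$
Next, $\E_\beta[\ell_B\mid\lambda]$ is a $K_bn$-Lipschitz function of $Y_0$. Let $(Y_0',\lambda',u')$ be an independent copy of $(Y_0,\lambda,u)$. Then
$$
\|Y_0-Y_0'\|_F^2\le\sum_i|\lambda_i-\lambda_i'|\le\frac n\rho\,\|u-u'\|\Big(\sum_i\big(e^{u_i}+e^{u_i'}\big)^2\Big)^{1/2}.
$$
By \eqref{eq:BL}, \eqref{eq:fourth} and the Cauchy--Schwarz inequality, the right-hand side has mean at most $K_bn^{3/2}$. It follows that $\E_\beta\max_B|\E_\beta[\ell_B\mid\lambda]-\E_\beta\ell_B|\le K_bn^{7/4}$. This proves \eqref{eq:ell}.

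\subsection{Step 4: The second moment}
By \eqref{eq:BL}, \eqref{eq:han} and \eqref{eq:ell}, the constants can be chosen so that the set
$$
\mathcal A=\big\{Y:\ \I(Y)\ge\E_\beta\I-K,\quad\ell_B(Y)\le|B|\log\bar m+K_bn^{7/4}\ \text{ for all }B\big\}
$$
satisfies $\mu_\beta(\mathcal A)\ge1/2$. Let $f=\mathbf 1_{\mathcal A}\,d\mu_\beta/d\mu_0$.

Take $n$ disjoint groups of $\bar m$ columns of $X$. For $\mathbf j\in\{1,\dots,\bar m\}^n$, let $X_{\mathbf j}$ be the matrix whose $i$-th column is the $j_i$-th column of the $i$-th group. Put $\mathcal Z=\sum_{\mathbf j}f(X_{\mathbf j})$. Then $\E\mathcal Z\ge\bar m^n/2$.

Suppose that $\mathbf j$ and $\mathbf j'$ agree exactly at the positions in $B$. The variable $\E_0[f\mid Y_B]$ is at most $e^{\ell_B}$, and it vanishes when $\ell_B$ exceeds the bound defining $\mathcal A$. Since $\E_0f\le1$,
$$
\E f(X_{\mathbf j})f(X_{\mathbf j'})=\E_0\big(\E_0[f\mid Y_B]\big)^2\le\bar m^{|B|}e^{K_bn^{7/4}} .
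$$
There are at most $\bar m^{2n-|B|}$ such pairs. Summing over $B$ gives $\E\mathcal Z^2\le2^n\bar m^{2n}e^{K_bn^{7/4}}$. Therefore
$$
\Prob\big(\I^\star\ge\E_\beta\I-K\big)\ge\Prob(\mathcal Z>0)\ge\frac{(\E\mathcal Z)^2}{\E\mathcal Z^2}\ge e^{-K_bn^{7/4}} .
$$
On the other hand, $\Prob(\I^\star\ge\E\I^\star+y)\le e^{-y^2/K}$ for $y\ge0$. Comparing the two bounds gives $\E\I^\star\ge\E_\beta\I-K_bn^{7/8}$. Together with \eqref{eq:tilt},
$$
\limsup_n\frac{\mathcal R_n-\E\I^\star}n\le\frac Kb .
$$
Since $b$ is arbitrary and $K$ does not depend on it, \eqref{eq:goal} follows. This completes the proof of Theorem \ref{th:sel}. \qed

\section{Proof of Theorem \ref{th:ris}}\label{sec:ris}

\subsection{Step 1: Conditioning on the first hop}
Given $W$, the family $(\Sigma_\theta)$ has the form \eqref{eq:model}, with
$$
A=0,\qquad L=I_N,\qquad R_\theta=\sqrt{\rho/m}\,\diag(\theta)W .
$$
The matrix $\tilde D=\rho W^*W/m$ does not depend on $\theta$, so neither do $T$, $\tilde T$ and $V$. For a suitable $C_0$, Assumption \ref{a2} holds on an event that is determined by $W^*W$ and whose probability tends to one. We work on this event.

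We have $T=\omega_nI$ and $\tilde T=(I+(N/n)\omega_n\tilde D)^{-1}$, where $\omega_n(1+n^{-1}\tr\tilde D\tilde T)=1$. Let $U=(\rho/m)W\tilde TW^*$. It has bounded norm and rank at most $n$. By the Marchenko--Pastur theorem, in probability,
$$
\omega_n\to\omega,\qquad n^{-1}\tr U^k=n^{-1}\tr(\tilde D\tilde T)^k\to u_k\quad(k=1,2).
$$
With $\Omega=\diag(\bar\theta_i\theta_i')$, formula \eqref{eq:traces} reads
$$
F=0,\qquad\gamma=\frac Nn\,\omega_n^2,\qquad\tilde\gamma(\theta,\theta')=\frac1n\tr\big(U\Omega U\Omega^*\big).
$$

\subsection{Step 2: The covariance depends only on the overlap}
Given $W^*W$, the matrix $U$ is a fixed matrix conjugated by a Haar unitary matrix of size $m$. The second moment formula for Haar matrices gives
$$
\E\big[U\Omega U\,\big|\,W^*W\big]=\frac{m(\tr U)^2-\tr U^2}{m(m^2-1)}\,\Omega+\frac{m\tr U^2-(\tr U)^2}{m(m^2-1)}\,(\tr\Omega)\,I .
$$
Also, $\tilde\gamma$ is a $Kn^{-1/2}$-Lipschitz function of the Haar matrix. It is therefore conditionally sub-Gaussian with parameter $K/\sqrt{nm}$. There are $q^m$ possible matrices $\Omega$, so the largest deviation of $\tilde\gamma$ from its conditional mean has expectation $\Oo(n^{-1/2})$.

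Put $r=\langle\theta,\theta'\rangle/m$, so that $|\tr\Omega|=m|r|$. We have shown that
$$
\max_{\theta,\theta'}\big|\tilde\gamma(\theta,\theta')-\varkappa u_1^2-(u_2-\varkappa u_1^2)|r|^2\big|\cvgP0 .
$$
The law $\pi_\varkappa$ gives mass $\min(1,1/\varkappa)$ to $(0,\infty)$, and it has no atom there when $\varkappa>0$. By the Cauchy--Schwarz inequality, $u_2>\varkappa u_1^2$. The bound $1-\gamma\tilde\gamma\ge1/K$ of Theorem \ref{th:clt}, taken at $\theta=\theta'$, gives $\alpha\omega^2u_2<1$. Hence $0<\nu<1$, and
\begin{equation}\label{eq:riscov}
\max_{\theta,\theta'}\big|\Theta(\theta,\theta')+\log(1-\alpha\omega^2\varkappa u_1^2)-\xi(r)\big|\cvgP0 .
\end{equation}

\subsection{Step 3: The ground state energy}
The kernel $\xi(r)=\sum_k\nu^k|r|^{2k}/k$ is positive semidefinite, so $H_m$ exists. The function $\xi$ is convex on the unit disc. By Slepian's inequality, applied as in Appendix \ref{app:slice}, the sequence $\E\max H_m$ is superadditive. It is at most $m\sqrt{2\xi(1)\log q}$, and it is positive for $m=2$. So $\mathsf E_q$ exists, and is finite and positive. For $q=2$, the definition \eqref{eq:GS} gives $\mathsf E_2=\Par(\xi,0)$.

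Here $\Lambda=m\log q=o(n^2)$. We apply Theorem \ref{th:clt}(ii) given $W$, and then Lemma \ref{lm:compare} with \eqref{eq:riscov}. This gives
$$
\frac{\max_\theta\I_\theta-V}{\sqrt m}\cvgP\mathsf E_q .
$$
Finally, $\I_{(1,\dots,1)}-V$ is bounded in probability, by Theorem \ref{th:first} and concentration. \qed

\appendix

\section{Proofs for Section \ref{sec:tools}}

\subsection{Proof of Lemma \ref{lm:mean}}
Let $\delta_X=n^{-1}\tr DQ$ and $\tilde\delta_X=n^{-1}\tr\tilde D\tilde Q$. By \eqref{eq:norms} and \eqref{eq:deriv}, both are $K/n$-Lipschitz in $X$. Together with Theorem \ref{th:first}, this gives
$$
\E|\delta_X-\delta|+\E|\tilde\delta_X-\tilde\delta|\le K/n .
$$
The random part of $G^{-1}$ is $n^{-1/2}\mathbf L\mathbf X\mathbf L^*$. Gaussian integration by parts and \eqref{eq:wick} give
$$
\E\big[n^{-1/2}\mathbf L\mathbf X\mathbf L^*G\big]=-\frac1n\,\E\big[\mathbf L\mathbf Y\G\mathbf Y\mathbf L^*G\big]=\E\big[\diag(\tilde\delta_XD,-\delta_X\tilde D)\,G\big].
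$$
Taking expectations in $G^{-1}G=I$ and using \eqref{eq:T}, we get
$$
I=\mathbf T^{-1}\E G+\E\big[\diag\big((\tilde\delta_X-\tilde\delta)D,\ (\delta-\delta_X)\tilde D\big)\,G\big].
$$
Multiply on the left by $\mathbf T$, and use $\|\mathbf T\|\le1$ and $\|G\|\le1$. \qed

\subsection{Proof of Lemma \ref{lm:compare}}
Take $g$ independent of $(\eta,\Gamma)$, and let $\eta^t=\sqrt t\,\eta+\sqrt{1-t}\,g$. By the definition of a Stein kernel,
$$
\frac d{dt}\,\E\varphi(\eta^t)=\frac12\sum_{s,s'}\E\big[\partial_s\partial_{s'}\varphi(\eta^t)\,\big(\Gamma_{ss'}-\Theta(s,s')\big)\big].
$$
This gives the first bound.

For the second, take $\varphi(x)=\beta^{-1}\log\sum_se^{\beta(w_s+x_s)}$. Its second derivatives sum to zero, so the constant $c$ may be subtracted in the last display. Their absolute values sum to at most $2\beta$. Moreover, $0\le\varphi(x)-\max_s(w_s+x_s)\le\beta^{-1}\log|\Sc|$. So the expected maxima differ by at most $\beta\varepsilon_c+\beta^{-1}\log|\Sc|$. It remains to optimize over $\beta>0$. \qed

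\subsection{Proof of Lemma \ref{lm:slice}}\label{app:slice}
Split $m=m_1+m_2$, and let $r_1,r_2$ be the overlaps in the two blocks. By convexity, $m\xi(r)\le m_1\xi(r_1)+m_2\xi(r_2)$, with equality when $\sigma=\sigma'$. Slepian's inequality compares $H_m$ with a sum of two independent fields, and yields
\begin{equation}\label{eq:super}
a(m_1+m_2,\,j_1+j_2)\ge a(m_1,j_1)+a(m_2,j_2).
\end{equation}
Also $a\ge0$, since $H_m$ is centered.

Let $\Par_m(h)=m^{-1}\max_j(a(m,j)+hj)$. There are $m+1$ values of $j$, and for each of them the maximum of $H_m$ is sub-Gaussian with parameter $\sqrt{m\xi(1)}$. Hence $\Par_m(h)\to\Par(\xi,h)$. The convergence is locally uniform, because these functions are $1$-Lipschitz.

Let $\mathsf E=\inf_h\{\Par(\xi,h)-\mu h\}$. For every $h$ we have $a(m,j_m)/m\le\Par_m(h)-hj_m/m$. This gives $\limsup a(m,j_m)/m\le\mathsf E$.

For the lower bound, note that $\Par_k(h)-\mu h\ge(1-|\mu|)|h|$. So $\inf_h\{\Par_k(h)-\mu h\}$ is attained in a compact set that does not depend on $k$, and it tends to $\mathsf E$. This infimum is the value at $\mu$ of the concave envelope of the points $(j/k,\,a(k,j)/k)$. Given $\varepsilon\in(0,1)$, we can therefore find $k$, $j'$, $j''$ and $\lambda\in[0,1]$ such that
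$$
\lambda j'+(1-\lambda)j''=k\mu,\qquad\lambda a(k,j')+(1-\lambda)a(k,j'')\ge k(\mathsf E-\varepsilon).
$$
Among the $m$ coordinates, form $\lfloor(1-\varepsilon)\lambda m/k\rfloor$ blocks of size $k$ with sum $j'$, and $\lfloor(1-\varepsilon)(1-\lambda)m/k\rfloor$ blocks of size $k$ with sum $j''$. The remaining $\varepsilon m+\Oo(1)$ coordinates must have sum $\varepsilon\mu m+o(m)$, and this sum has the correct parity. Since $|\mu|<1$, this is possible for large $m$. By \eqref{eq:super} and $a\ge0$,
$$
\liminf_m\frac{a(m,j_m)}m\ge(1-\varepsilon)(\mathsf E-\varepsilon).
$$
Let $\varepsilon\to0$. \qed

% The title of Section 4 refers to Theorem 2.2 (the uniform CLT).
\makeatletter
\immediate\write\@auxout{\string\newlabel{th:CLTlabel}{{2.2}{}{}{}{}}}
\makeatother

\end{document}
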